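\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage[reqno, namelimits, sumlimits]{amsmath}
\usepackage{amssymb, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dv}{div}

\title{Bounded Solutions to Navier-Stokes Equations near a Wall
without Conditions on the Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper studies the regularity of bounded solutions to the Navier-Stokes
equations at a no-slip wall when nothing is assumed about the pressure. The
main examples are bounded ancient solutions in half space, which describe the
flow at small scales near a possible boundary singularity, see \cite{SS13}
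and \cite{AB}.

Let $\Omega\subset\R^3$ be a connected open set and $I$ an open interval. Let
$\Gamma$ be a relatively open, possibly empty, $C^\infty$ part of
$\partial\Omega$, with $\Omega$ locally on one side of it. A field $u$, bounded
on compact subsets of $(\Omega\cup\Gamma)\times I$, is called a
\textit{solution} if
\begin{equation}\label{weak}
\int\limits_{\Omega\times I}\Big(u\cdot(\partial_t\varphi+\Delta\varphi)
+u\otimes u:\nabla\varphi\Big)dxdt=0,\qquad
\int\limits_{\Omega\times I}u\cdot\nabla\psi\,dxdt=0
\end{equation}
for all $\varphi,\psi\in C^\infty_0((\Omega\cup\Gamma)\times I)$ with
$\dv\varphi=0$ and $\varphi|_\Gamma=0$. Linear Stokes problems are understood
in the same way. A \textit{pressure} is any distribution $p$ such that
$\partial_tu+\dv u\otimes u-\Delta u=-\nabla p$ in $\Omega\times I$.

In half space, $\Gamma$ is the whole wall $x_3=0$. We write
$Q^+_A=\R^3_+\times]A,0[$ for $-\infty\leq A<0$, and call a solution
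\textit{ancient} if $A=-\infty$. A prime marks tangential variables, components
and derivatives. A bounded ancient solution is \textit{mild} if it satisfies
Duhamel's formula with Solonnikov's Green function from every initial time, see
\cite[Definition 1.2]{BS}.

Given a bounded tensor $H$ in $\R^3_+$, extend it to $\R^3$ so that
$H_{\alpha3}$ and $H_{3\alpha}$, $\alpha=1,2$, are odd in $x_3$ and the other
entries are even. As in \cite{BS}, $p^1_H$ is the solution of
$\Delta p^1_H=-\dv\dv H$ in $BMO(\R^3)$. It is even and unique up to a
constant. The $BMO$ norm of a function in $\R^3_+$ is that of its even
extension. Barker and Seregin \cite{BS} proved the following two theorems.

\smallskip
(A) \textit{If $u$ is a mild bounded ancient solution, then all derivatives of
$u$ and $\nabla p$ are bounded up to the wall, and
$\partial^k_tp^1_{u\otimes u}\in L_\infty(BMO)$ for all $k$.}

(B) \textit{A bounded ancient solution is mild if and only if it has a pressure
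$p=p^1_{u\otimes u}+p^2$, where $p^2(\cdot,t)$ is harmonic and
\begin{equation}\label{old}
|\nabla p^2|\leq c\ln(2+1/x_3),\qquad
\lim_{x_3\to\infty}\sup_{x'}|\nabla p^2(x,t)|=0\quad(t<0).
\end{equation}
Here the equations are tested with all smooth compactly supported fields that
vanish on the wall.}
\smallskip

Dong and Pan \cite{DP} later showed that bounded mild solutions are analytic in
time. Conditions on the pressure that single out mild solutions were also
studied in \cite{GHM} and \cite{MMP}. The local boundary theory of \cite{Ser02}
assumes that the pressure is integrable. Some hypothesis is needed in (A): the
gradient of a bounded solution can be unbounded at the wall, see
\cite{Kang05}, \cite{SS10} and \cite{CK}.

In the whole space, solutions that are not mild cause no difficulty, since an
accelerated change of frame makes them mild, see \cite{KNSS} and \cite{BK}. In
half space such a change sets the wall in motion. For the linear Stokes system,
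Jia, Seregin and \v Sver\'ak \cite{JSS} proved the following.

\smallskip
(C) \textit{Every bounded ancient solution to the homogeneous Stokes system in
half space has the form $(u_1(x_3,t),u_2(x_3,t),0)$.}
\smallskip

Such shear flows also solve the nonlinear equations, see \cite{SS10} and
\cite{Giga}. For a bounded $b:\,]A,0[\,\to\R^2\times\{0\}$, extended by zero
to $t\leq A$, put
\begin{equation}\label{W}
B(t)=\int\limits_0^tb\,ds,\qquad
W(x_3,t)=-\int\limits_0^\infty\frac{x_3}{\sqrt{4\pi s^3}}\,
e^{-\frac{x_3^2}{4s}}\,b(t-s)\,ds.
\end{equation}
Then $W$ solves the heat equation with boundary value $-b$, and $b+W$ is the
shear flow with pressure $-\dot b\cdot x$, where $\dot b=db/dt$ is a
distribution.

Our first result removes the assumption of mildness. It says that, up to the
third order, all singularities of a bounded solution are those of one explicit
shear flow. If $A=-\infty$, then $A+\delta=-\infty$ and $\delta$ plays no role.

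\begin{theorem}\label{structure}
Let $u$ be a solution in $Q^+_A$ with $|u|\leq M$. There is a function $b$ as
above, with $|b|\leq M$, such that
\begin{equation}\label{decomp}
u(x,t)=b(t)+W(x_3,t)+w(x-B(t),t)
\end{equation}
and, in $Q^+_{A+\delta}$ for any $\delta>0$,
\begin{equation}\label{three}
|\partial_t^j\nabla^l\nabla'^mw|\leq C(m,M,\delta),\qquad 2j+l\leq3,\quad
m=0,1,\ldots
\end{equation}
Up to a distribution depending on $t$ only, every pressure has the form
\begin{equation}\label{pressure}
p=-\dot b(t)\cdot x+p^1_{u\otimes u}+p^2,
\end{equation}
where $p^2(\cdot,t)$ is harmonic and, for $t>A+\delta$ and $l\geq1$,
\begin{equation}\label{p2}
(1+x_3)^l|\nabla^lp^2(x,t)|+\|p^2(\cdot,t)\|_{BMO}\leq C(l,M,\delta).
\end{equation}
The order three is optimal: there is a bounded solution on a finite time
interval for which $\partial_3^3w$ and $\partial_t\partial_3w$ are not both
continuous up to the wall.
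\end{theorem}

We call $b$ the \textit{drift} of $u$. Fix a non-negative
$\eta\in C^\infty_0(\R^3_+)$ with integral one and let
$$\langle g\rangle_R=R^{-3}\int g(x)\eta(x/R)dx.$$
By (\ref{pressure}) and (\ref{p2}),
\begin{equation}\label{meanp}
\langle\nabla p\rangle_R=-\dot b+O(1/R).
\end{equation}
So the drift is unique up to an additive constant. The next theorem replaces
the hypothesis of (A) by a necessary and sufficient one, at each order.

\begin{theorem}\label{onepoint}
Let $u$ be a bounded ancient solution with drift $b$, let $k\geq1$, and let
$x_0\in\R^3_+$. The following are equivalent:

{\rm (i)} $\partial^j_t\nabla^lu$ is bounded in $\R^3_+\times]-\infty,0[$
whenever $2j+l\leq2k$;

{\rm (ii)} $b\in W^k_\infty(-\infty,0)$;

{\rm (iii)} $u'(x_0,\cdot)\in W^k_\infty(-\infty,0)$.

\noindent The bounds in {\rm (i)} depend only on $k$, $\|u\|_\infty$ and the
norm in {\rm (ii)}.
\end{theorem}

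Mild solutions are the case $\dot b=0$. This gives for half space the same
criterion as in the whole space, compare \cite[Proposition 1.1]{BS}.

\begin{theorem}\label{mild}
For a bounded ancient solution $u$, the following are equivalent:

{\rm (i)} $u$ is mild;

{\rm (ii)} the drift is constant;

{\rm (iii)} $u$ has a pressure in $L_\infty(-\infty,0;BMO)$;

{\rm (iv)} $\langle\nabla'p\rangle_{R_n}\to0$ in $\mathcal D'(-\infty,0)$ for
some sequence $R_n\to\infty$.

\noindent In this case, for all $k\geq0$ and $l\geq1$,
\begin{equation}\label{mildest}
\|\partial_t^kp\|_{L_\infty(BMO)}+\sup\,(1+x_3)^l|\partial^k_t\nabla^lp^2|
\leq C(k,l,\|u\|_\infty).
\end{equation}
\end{theorem}

For solutions already known to be mild and regular, a bound for
$x_3|\nabla p^2|$ is of the kind found in \cite{AG} and \cite{GHM}. The point
of (\ref{p2}) is that it holds for every bounded solution.

Our last result dispenses with the half space and with the global bound as
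well. We shall see that $\nabla u\in L_{2,loc}(\Omega\times I)$, so that $u$
has traces on interior surfaces.

\begin{theorem}\label{local}
Let $u$ be a solution for arbitrary $\Omega$, $\Gamma$ and $I$ as above.
Suppose there is a smooth two-dimensional surface $\Sigma\subset\Omega$,
however small, such that
$\partial_t^k(u|_\Sigma)\in L_{2,loc}(\Sigma\times I)$ for all $k$. Then $u$
and $\nabla p$ are of class $C^\infty$ in $(\Omega\cup\Gamma)\times I$.
\end{theorem}

The condition is clearly necessary. In particular, the singular support of a
locally bounded solution, boundary points included, is a union of whole time
slices. The surface cannot be replaced by a curve: the solution
$a(t)(x_2,x_1,0)$ in $\R^3$, of the type found by Serrin \cite{Serrin},
vanishes on a line for any bounded $a$. In the interior, propagation of
smoothness from an open set can also be derived from spatial analyticity
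\cite{Kahane}. That argument does not reach the wall, where $u(\cdot,t)$ need
not even be Lipschitz.

We do not settle the conjecture of \cite{SS13} that every mild bounded ancient
solution in half space is zero.

\section{Proof of Theorem \ref{structure}}

We begin with notation. In this section, membership in a function space means
membership over $Q^+_{A+\delta}$ for every $\delta>0$. Every implication comes
with the corresponding estimate.

Let $\CC^s$ be the parabolic H\"older space $C^{s,s/2}$ of bounded functions.
Let $T^0=L_\infty$ and, for $s>0$, let $T^s$ consist of bounded functions of
$(x_3,t)$ with values in the H\"older-Zygmund space $C^s(\R^2)$. Put
$\X^0=\bigcap_sT^s$ and
$$\X^k=\{g:\ \nabla'^mg\in\CC^s\ \mbox{for all $m\geq0$ and $0<s<k$}\},
\qquad k=1,2,3.$$
The functions of $\X^1$ that vanish on the wall form $\X^1_0$.

Let $\Lambda=(-\Delta')^{1/2}$. By $m_d$ we denote any Fourier multiplier in
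$x'$ whose symbol is smooth away from the origin and homogeneous of degree
$d\geq1$. On frequencies of size $2^j$, the operator $m_de^{-r\Lambda}$ has
norm at most $c2^{jd}\exp(-2^jr/c)$ in $L_\infty$. Summation over $j$ gives
\begin{equation}\label{poisson}
\begin{aligned}
\|m_de^{-r\Lambda}g\|_\infty&\leq c(1+r)^{-d}\|g\|_{C^{d+1}},\\
\|m_1e^{-r\Lambda}g\|_{C^{1/2}}&\leq cr^{-3/4}\|g\|_{C^{3/4}}.
\end{aligned}
\end{equation}
In particular, $m_d$ acts on each $\X^k$.

\begin{lemma}\label{linear}
Let bounded $w$ and $F$ satisfy
\begin{equation}\label{stokes}
\partial_tw-\Delta w+\nabla q=-\dv F,\qquad\dv w=0,\qquad w|_{x_3=0}=0.
\end{equation}
Assume that, for some $R_n\to\infty$,
\begin{equation}\label{nodrift}
\partial_t\langle w'\rangle_{R_n}\to0\quad\mbox{in }\mathcal D'(A,0).
\end{equation}

{\rm (a)} If $w,F\in T^s$, then $w\in T^{s+1/2}$.

{\rm (b)} If $F\in\X^0$, then $w\in\X^1_0$.

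{\rm (c)} If $F\in\X^1_0$, then $w\in\X^2$.

{\rm (d)} If $F,\dv F\in\X^1_0$, then $w\in\X^3$ and $\nabla p^1_F\in\X^1$.
\end{lemma}

\textsl{Proof of Lemma \ref{linear}}. Let $\chi(t)$ be smooth, zero for
$t<A+\delta$ and one for $t>A+2\delta$. Take $\chi\equiv1$ if $A=-\infty$. With
$L=\partial_t-\Delta+1$ and $g=(\chi+\dot\chi)w$, we have for all $t<0$
\begin{equation}\label{damped}
L(\chi w)+\nabla(\chi q)=g-\chi\dv F.
\end{equation}

We first construct another solution of this problem. Extend $F$ to $\R^3$ as
in the Introduction, $g'$ evenly and $g_3$ oddly. The extended $g$ is
divergence free. Let
$$v(t)=\int\limits_0^\infty e^{-s}e^{s\Delta}
\big(g-\chi\dv F-\chi\nabla p^1_F\big)(t-s)\,ds.$$
The usual bounds for the Oseen kernel,
$$\|\partial_s^j\nabla^le^{s\Delta}(\dv F+\nabla p^1_F)\|_\infty\leq
cs^{-j-\frac{l+1}2}\|F\|_\infty,$$
show that $v\in\CC^s$ for all $s<1$. By symmetry, $v_3=0$ on the wall.

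Let $h$ be the bounded solution of $Lh=0$ in half space with $h=-v$ on the
wall. Then $h_3=0$, and $\|h(\cdot,x_3,t)\|_{C^{3/4}}\leq ce^{-x_3}$ by the
maximum principle. In the manner of Ukai \cite{Ukai}, put
\begin{equation}\label{z}
z=\int\limits_0^{x_3}e^{-(x_3-y)\Lambda}
\big(\Lambda^{-1}\nabla'\nabla'\cdot h,\,-\nabla'\cdot h\big)(\cdot,y,t)\,dy.
\end{equation}
By (\ref{poisson}), $\|z(\cdot,x_3,t)\|_{C^{1/2}}\leq c(1+x_3)^{-3/4}$.

Suppose for a moment that $g$ is smooth in $(x',t)$, and that $F$ is smooth and
vanishes near the wall. Then $\dv(h+z)=0$ and $(\partial_3+\Lambda)Lz=0$.
Evaluating $Lz$ on the wall, we find
$$Lz=-\nabla\Lambda^{-1}e^{-x_3\Lambda}\nabla'\cdot
(\partial_3h-\Lambda h)|_{x_3=0},$$
which is a gradient. Hence $v+h+z$ is divergence free, vanishes on the wall,
and solves (\ref{damped}) with some pressure. By approximation, this remains
true in the weak sense for bounded $F$ and $g$.

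We claim that
\begin{equation}\label{repr}
\chi w=v+h+z.
\end{equation}
Let $d$ be the difference of the two sides. Applying (C) to $e^td$, we get
$d=(d'(x_3,t),0)$. Since $p^1_F\in L_\infty(BMO)$, we have
$(\partial_t+1)\langle v\rangle_R=\langle g\rangle_R+O(1/R)$. Also
$\langle h+z\rangle_R\to0$ uniformly in $t$. Thus (\ref{nodrift}) gives
\begin{equation}\label{meand}
(\partial_t+1)\langle d\rangle_{R_n}\to0\quad\mbox{in }\mathcal D'(-\infty,0).
\end{equation}
Let $\vartheta(x_3,t)$ be smooth and compactly supported, with
$\vartheta(0,t)=0$, and let $\rho\in C_0^\infty(\R^2)$ have integral one. If
$\int_0^\infty\vartheta\,dx_3=0$, the test field
$(\rho\vartheta,0,-\partial_1\rho\int_0^{x_3}\vartheta)$ yields
$$\int d_1(-\partial_t-\partial_3^2+1)\vartheta\,dx_3dt=0.$$
For general $\vartheta$, subtract
$R_n^{-1}\bar\eta(x_3/R_n)\int_0^\infty\vartheta\,dx_3$, where
$\bar\eta=\int\eta\,dx'$. By (\ref{meand}), the identity survives in the limit.
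So the odd extension of $d_1$ is a bounded ancient solution of $Ld_1=0$, and
therefore is zero. The same holds for $d_2$, and (\ref{repr}) follows.

The linear map $(F,g)\mapsto v+h+z$ takes $L_\infty$ to $T^{1/2}$ and commutes
with tangential convolutions. This proves (a). In particular, $g\in\X^0$ in the
remaining cases.

If $v\in\X^k$, the Schauder estimates give $e^{x_3/2}h\in\X^k$. Then
$z\in\X^k$. Indeed, its regularity in $x'$ and $t$ follows from (\ref{z}) and
(\ref{poisson}), and its regularity in $x_3$ follows from
$\partial_3z=-\Lambda z+m_1h$. So it remains to examine $v$. In case (b), the
Oseen bounds give $v\in\X^1$.

In cases (c) and (d), the extended $F$ and $g$ belong to $\X^1$ in the whole
space. In case (d), so does $\dv F$. Split $p^1_F=p_{lo}+p_{hi}$ by a smooth
cut-off at spatial frequency one. Then $\nabla p_{lo}$ is the convolution of
$F$ with an integrable kernel, so $\nabla p_{lo}\in\X^1$.

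The high frequency part of a Riesz transform is bounded on $C^s(\R^3)$,
$0<s<1$. It also acts on $\X^1$, because time increments of a function in
$\CC^s$ are $O(|t_1-t_2|^{(s-\varepsilon)/2})$ in $C^\varepsilon(\R^3)$. Hence
$p_{hi}\in\X^1$ in case (c), and $\nabla p_{hi}\in\X^1$ in case (d). Finally,
$L^{-1}\nabla$ maps $\CC^s$ to $\CC^{s+1}$ and $L^{-1}$ maps $\CC^s$ to
$\CC^{s+2}$. This gives $v\in\X^2$ and $v\in\X^3$, respectively. $\Box$

\medskip
To reach the order three exactly, we need a one-dimensional statement. Its
proof is in the Appendix.

\begin{lemma}\label{endpoint}
Let $W$ be given by {\rm(\ref{W})}. Let $a_0,\ldots,a_3\in\CC^{1/2}$ and
$\omega\in\CC^{3/2}$ be functions of $y>0$ and $t$ such that
\begin{equation}\label{omega}
\partial_t\omega-\partial_y^2\omega=\sum_{j=0}^2a_j\,y^j\partial_y^jW+a_3.
\end{equation}
If $\partial_y\omega(0,\cdot)\in C^{3/4}$, then $\partial_y^2\omega$ and
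$\partial_t\omega$ are bounded.
\end{lemma}

The proof of Theorem \ref{structure} is divided into three propositions and an
example. Choose $R_n\to\infty$ so that $(\langle u'\rangle_{R_n},0)$ converges
weakly-star in $L_\infty(A,0)$, and let $b$ be the limit. Define $B$, $W$ and
$w$ by (\ref{W}) and (\ref{decomp}). From (\ref{W}),
\begin{equation}\label{West}
|\partial_t^j\partial_3^lW|\leq c(j,l)Mx_3^{-2j-l}.
\end{equation}

\begin{pro}\label{X3}
The field $w$ satisfies {\rm(\ref{stokes})} and {\rm(\ref{nodrift})} with
$$F=W\otimes w+w\otimes W+w\otimes w.$$
Moreover, $F,\dv F\in\X^1_0$ and $w\in\X^3$.
\end{pro}

\textsl{Proof of Proposition \ref{X3}}. The shear flow $b+W$ solves the
homogeneous Stokes system. This is clear for smooth $b$ and follows by
approximation in general. Subtract it from $u$ and use the test fields
$\varphi(x-B(t),t)$, which are Lipschitz in time and hence admissible. The
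change of frame cancels the term $b\cdot\nabla w$, and we obtain
(\ref{stokes}). Next,
$$\langle w'\rangle_R=\langle u'\rangle_R-b'-\langle W'\rangle_R+O(|B|/R),$$
and $\partial_t\langle W\rangle_R=O(R^{-2})$ by (\ref{West}). This gives
(\ref{nodrift}).

Since $W$ is bounded and independent of $x'$, $w\in T^s$ implies $F\in T^s$.
Repeated use of Lemma \ref{linear}(a) gives $F\in\X^0$, and then $w\in\X^1_0$
by (b). Now observe that
\begin{equation}\label{product}
e\in\X^1_0\quad\Longrightarrow\quad e\,x_3^l\partial_3^lW\in\X^1_0.
\end{equation}
Indeed, take two points at parabolic distance $\varrho$, the lower one at
height $y$. By (\ref{West}), the increment of $x_3^l\partial_3^lW$ is at most
$c\min(1,\varrho/y)$, while $|e|\leq cy^s$ at the lower point. The product of
these bounds is at most $c\varrho^s$.

Therefore $F\in\X^1_0$, and $w\in\X^2$ by (c). We have
$$\dv F=W\cdot\nabla w+\frac{w_3}{x_3}\,x_3\partial_3W+w\cdot\nabla w,$$
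where the first term contains only tangential derivatives. Both $\nabla'w$ and
$w_3/x_3=-\int_0^1\nabla'\cdot w'(x',\vartheta x_3,t)d\vartheta$ belong to
$\X^1_0$. So $\dv F\in\X^1_0$ by (\ref{product}), and $w\in\X^3$ by (d).
$\Box$

\begin{pro}\label{press}
Statements {\rm(\ref{pressure})} and {\rm(\ref{p2})} hold.
\end{pro}

\textsl{Proof of Proposition \ref{press}}. By (\ref{stokes}),
$\nabla q\in\X^1$. Let $\sigma=\partial_3w'|_{x_3=0}$, so that
$\sigma\in\X^2$. The function $q^2=q-p^1_F$ is harmonic and has bounded
gradient. On the wall,
$\partial_3q^2=\partial_3^2w_3=-\nabla'\cdot\sigma$. Reflection and Liouville's
theorem give
\begin{equation}\label{q2}
\nabla q^2=e^{-x_3\Lambda}
\big(\Lambda^{-1}\nabla'\nabla'\cdot\sigma,\,-\nabla'\cdot\sigma\big)+c(t)
\end{equation}
with a tangential vector $c(t)$. Apply $\langle\cdot\rangle_{R_n}$ to
(\ref{stokes}) and use (\ref{nodrift}). In the limit we find $c(t)=0$.

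Put $p^2(x,t)=q^2(x-B(t),t)$. The pointwise bounds in (\ref{p2}) follow from
(\ref{poisson}). They show that the oscillation of $p^2$ is bounded on any
ball whose distance to the wall exceeds its radius. On any other ball
$B(x_0,R)$, the even extension satisfies
$$|p^2(x,t)-p^2(x_0',3R,t)|\leq c\big(1+\ln(3R/|x_3|)\big).$$
This proves the $BMO$ bound.

By (\ref{decomp}), $-\dot b\cdot x+q(x-B(t),t)$ is a pressure for $u$. In the
moving frame, $u\otimes u-F$ equals
$(b+W)\otimes(b+W)+b\otimes w+w\otimes b$. The double divergence of its
extension is zero. Hence $p^1_F(x-B(t),t)$ and $p^1_{u\otimes u}$ differ by a
function of time, which gives (\ref{pressure}). $\Box$

\begin{pro}\label{third}
Estimate {\rm(\ref{three})} holds.
\end{pro}

\textsl{Proof of Proposition \ref{third}}. We know that $w\in\X^3$ and
$\partial_3w_3=-\nabla'\cdot w'$. So we only have to bound
$\partial_3^2\omega$, $\partial_t\omega$ and their tangential derivatives,
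where $\omega=\partial_3w'$. Differentiation of (\ref{stokes}) gives
(\ref{omega}) with $y=x_3$. The coefficients, the first three of which act on
tangential vectors $\xi$, are
$$a_0\xi=-\xi\cdot\nabla'\omega,\qquad
a_1\xi=-\frac{\xi\cdot\nabla'w'+\xi\,\partial_3w_3}{x_3},\qquad
a_2\xi=-\frac{w_3}{x_3^2}\,\xi,$$
$$a_3=\Delta'\omega-\nabla'\partial_3q-\partial_3(w\cdot\nabla w').$$
By Taylor's formula, all of them belong to $\X^1$.

On the wall, $\partial_3\omega=\nabla'q^2+\nabla'p^1_F$. The first term is in
$\X^2$ by (\ref{q2}). For the second, write
$$-\Delta(p^1_F+F_{33})=\partial_\alpha\partial_\beta F_{\alpha\beta}
+2\partial_3\partial_\alpha F_{\alpha3}-\Delta'F_{33}.$$
We invert $-\Delta$ by convolution in $x_3$ with
$(2\Lambda)^{-1}e^{-|x_3|\Lambda}$. Since $F_{33}=0$ on the wall, this gives
$$\nabla'p^1_F|_{x_3=0}=\int\limits_0^\infty m_2e^{-y\Lambda}F(\cdot,y,t)\,dy$$
with a matrix-valued multiplier $m_2$. By (\ref{West}),
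$|W(y,t_1)-W(y,t_2)|\leq c|t_1-t_2|^{3/4}y^{-3/2}$. Also
$|\nabla'^mw|\leq cy$, and $\nabla'^mw$ is bounded and Lipschitz in time.
Consequently,
$$|\nabla'^mF(x',y,t_1)-\nabla'^mF(x',y,t_2)|\leq
c(m)|t_1-t_2|^{3/4}(1+y^{-1/2}).$$
By (\ref{poisson}), $\partial_3\omega|_{x_3=0}$ and its tangential derivatives
are therefore of class $C^{3/4}$ in time, uniformly in $x'$. Tangential
differentiation preserves the form of (\ref{omega}). It remains to apply Lemma
\ref{endpoint} to $\nabla'^m\omega$ for each fixed $x'$. $\Box$

\medskip
Finally, we give the example. Let $w_0$ be smooth, divergence free and
compactly supported in the closed half space, with $w_0=0$ and
$\partial_3w_0\not\equiv0$ on the wall. Let $b=0$ for $t<t_0$ and $b=(1,0,0)$
for $t>t_0$. By (\ref{West}) and Hardy's inequality,
$$\|\dv F\|_2\leq c(1+\|w\|_\infty)\|\nabla w\|_2,$$
with a similar bound for differences. The domain of the power $7/8$ of the
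Stokes operator in $L_2$ is contained in $W^{7/4}_2\subset L_\infty$. The
contraction principle gives a solution $w$ of (\ref{stokes}), with $F$ as in
Proposition \ref{X3} and $w(\cdot,A)=w_0$, that is continuous on $[A,0]$ with
values in this domain. Here $|A|$ is small and independent of $t_0$. Formula
(\ref{decomp}) defines a bounded solution $u$, and
$\langle u\rangle_R\to b$.

If $t_0>A$ is close to $A$, then $\sigma(\cdot,t_0)$ is a non-zero element of
$L_2(\R^2)$. Hence $\partial_1\sigma(\cdot,t_0)\not\equiv0$. For $t\neq t_0$,
the function $W$ is smooth up to the wall, and (\ref{omega}) gives
$$(\partial_t\partial_3w'-\partial_3^3w')|_{x_3=0}
=b\cdot\nabla'\sigma+a_3|_{x_3=0}.$$
Since $a_3$ is continuous, this expression has a jump at $t=t_0$. Theorem
\ref{structure} is proved. $\Box$

\section{Proof of Theorems \ref{onepoint} and \ref{mild}}

\textsl{Proof of Theorem \ref{onepoint}}. Assume (ii). Then $\partial_t^jW$,
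$j\leq k$, satisfies (\ref{West}) and (\ref{product}) in place of $W$, with new
constants. By the heat equation and interpolation,
$\partial_t^j\partial_3^lW$ is bounded for $2j+l\leq2k$. We claim that
\begin{equation}\label{timeder}
\partial_t^jw\in\X^3,\qquad j\leq k.
\end{equation}
Suppose this holds for the orders below $j$. Then $\partial_t^jw\in\X^1_0$, and
the pair $\partial_t^jw$, $\partial_t^jF$ satisfies (\ref{stokes}) and
(\ref{nodrift}). By (\ref{product}), $\partial_t^jF\in\X^1_0$, so that
$\partial_t^jw\in\X^2$ by Lemma \ref{linear}. As in Proposition \ref{X3}, we
then get $\dv\partial_t^jF\in\X^1_0$, and (\ref{timeder}) follows.

Next, we show by induction on $l$ that $\partial_t^j\partial_3^l\nabla'^mw$
and, if $l\geq2$, $\partial_t^j\partial_3^{l-2}\nabla'^m\nabla q$ are bounded
for $2j+l\leq2k$ and all $m$. For $l\leq2$, use (\ref{timeder}) and
(\ref{stokes}). For $l\geq3$, apply $\partial_t^j\partial_3^{l-2}\nabla'^m$ to
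\begin{align*}
\partial_3^2w_3&=-\partial_3\nabla'\cdot w',\\
\partial_3^2w'&=\partial_tw'-\Delta'w'+\nabla'q+(\dv F)',\\
\partial_3q&=\Delta w_3-\partial_tw_3-(\dv F)_3,
\end{align*}
in this order. Each right-hand side has already been bounded, because
$\partial_3^{l-2}\nabla'q=\partial_3^{l-3}\nabla'\partial_3q$. Now (i) follows
from (\ref{decomp}) and the chain rule.

Clearly (i) implies (iii). Assume (iii), and suppose that $b\in W^j_\infty$ for
some $0\leq j<k$. Then $\dot B\in W^j_\infty$, and (\ref{timeder}) holds up to
order $j$. Hence $w(x_0-B(t),t)$ belongs to $W^{j+1}_\infty$. So does
$W(x_{03},t)$, by (\ref{West}). Now (\ref{decomp}) gives
$b\in W^{j+1}_\infty$, and (ii) follows by induction. $\Box$

\medskip
\textsl{Proof of Theorem \ref{mild}}. Assume (ii). By Theorem \ref{onepoint},
all derivatives of $u$ are bounded. The same is then true of $w$, $\sigma$ and
$\nabla p$, and the equations hold classically up to the wall. By Theorem
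\ref{structure}, $p=p^1_{u\otimes u}+p^2$ is a pressure and (\ref{old}) holds.
So (i) follows from (B). Differentiating (\ref{q2}) in time, and using
$\partial_t^kp^1_{u\otimes u}=p^1_{\partial_t^k(u\otimes u)}$, we obtain
(\ref{mildest}) and (iii).

Since $|\langle\nabla g\rangle_R|\leq c\|g\|_{BMO}/R$, (iii) implies (iv). The
same bound, (B) and dominated convergence show that (i) implies (iv). Finally,
(iv) implies (ii) by (\ref{meanp}). $\Box$

\section{Proof of Theorem \ref{local}}

The idea is that, at high time frequencies, a solution is close to the gradient
of a harmonic function, even near the wall. Unique continuation for harmonic
functions then transports regularity in time from one place to another. The
local splitting that we use is related to the local pressure of Wolf
\cite{Wolf}. The use of a pointwise regularity exponent and of a minimum
principle for it follows Duistermaat and H\"ormander \cite{DH}.

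Let $x_0\in\Omega\cup\Gamma$ and $\Omega_r=\Omega\cap B(x_0,r)$. The radius $r$
is always small. In particular, $\overline B(x_0,2r)\subset\Omega$ if
$x_0\in\Omega$. Let $P_r$ be the orthogonal projection in $L_2(\Omega_r)$ onto
the closure of the divergence free fields of class $C^\infty_0(\Omega_r)$. The
following lemma is proved in the Appendix.

\begin{lemma}\label{resolvent}
Let $\tau\in\R$, and let $v,F,g\in L_2(\Omega_{2r})$ satisfy
$$i\tau v-\Delta v+\nabla q=g-\dv F,\qquad\dv v=0,\qquad v|_\Gamma=0$$
in $\Omega_{2r}$ in the weak sense. Let $N$ be the sum of the $L_2$ norms of
$v$, $F$ and $g$. Then, with $c$ independent of $\tau$:

{\rm (a)} $\|P_rv\|_{2,\Omega_r}\leq c(1+|\tau|)^{-1/4}N$;

{\rm (b)} if $x_0\in\Omega$ or $\tau=0$, then
$\|\nabla v\|_{2,\Omega_r}\leq cN$, and the trace of $v$ on
$\Gamma\cap B(x_0,r)$ is zero.
\end{lemma}

We also need two known tools. The first is the inequality
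\begin{equation}\label{smallness}
\|\nabla h\|_{2,\Omega_{\kappa r}}\leq c(r)\|\nabla h\|_{2,E_r}^\theta
\|\nabla h\|_{2,\Omega_r}^{1-\theta}
\end{equation}
for harmonic $h$ in $\Omega_r$, where $\kappa,\theta\in]0,1[$ \textit{do not
depend on $r$}. It holds in two cases.

In the first case, $x_0\in\Sigma$ and $E_r=\Sigma\cap B(x_0,r/2)$, with surface
measure. Then (\ref{smallness}) is the H\"older stability estimate for the
Cauchy problem, applied on both sides of $\Sigma$.

In the second case, $x_0\in\Gamma$, $\partial h/\partial n=0$ on $\Gamma$, and
$E_r$ is a suitable ball compactly contained in $\Omega_r$. In normal
coordinates, the even extension of $h$ solves an elliptic equation in
divergence form with Lipschitz coefficients. So (\ref{smallness}) follows from
the three spheres inequality.

Both estimates are in \cite{ARRV}. One applies them to $h$ minus its mean over
$E_r$ and uses the inequalities of Poincar\'e and Caccioppoli. After rescaling
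to $r=1$, the geometry and the coefficients are controlled uniformly in $r$,
and hence so are $\kappa$ and $\theta$.

The second tool is the Carleman estimate, see \cite[Section 8.3]{Hor}. Let
$\phi$ be smooth and real. Suppose that, at the point $x_0$, we have
$\nabla\phi\neq0$ and
\begin{equation}\label{convex}
\nabla^2\phi:(\xi\otimes\xi+\nabla\phi\otimes\nabla\phi)>0
\quad\mbox{if }\xi\perp\nabla\phi,\ |\xi|=|\nabla\phi|.
\end{equation}
Then, for small $r$, all large $\mu$ and all $f\in C^\infty_0(B(x_0,r))$,
\begin{equation}\label{carleman}
\|e^{\mu\phi}f\|_2\leq c\|e^{\mu\phi}\Delta f\|_2.
\end{equation}

Fix $t_0\in I$. For $x\in\Omega\cup\Gamma$, let $s(x)\in[0,\infty]$ be the
supremum of all $\sigma\geq0$ such that
$$u\in H^\sigma(J;L_2(\Omega\cap B(x,r)))$$
for some $r>0$ and some open interval $J\ni t_0$. The function $s$ is lower
semicontinuous. We abbreviate $H^\sigma(\R;L_2(K))$ to $H^\sigma[K]$. Below,
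$\chi\in C^\infty_0(I)$ equals one near $t_0$. It is always chosen last, with
sufficiently small support.

Suppose that a real number $\sigma$ satisfies $\sigma<s$ on
$\overline{\Omega}_{2r}$. By compactness, $\chi u$ and $\dot\chi u$ belong to
$H^\sigma[\Omega_{2r}]$. So does $\chi u\otimes u$. This is obvious for
$\sigma\leq0$. For $\sigma>0$, apply the inequality
$$\|fg\|_{H^\sigma(\R)}\leq c\big(\|f\|_\infty\|g\|_{H^\sigma(\R)}
+\|g\|_\infty\|f\|_{H^\sigma(\R)}\big)$$
for each fixed $x$. The Fourier transforms in time of $\chi u$,
$\chi u\otimes u$ and $\dot\chi u$ satisfy the assumptions on $v$, $F$ and $g$
in Lemma \ref{resolvent}. By Plancherel's theorem,
\begin{equation}\label{split}
\chi u=\nabla h+e,\qquad\nabla h\in H^\sigma[\Omega_r],\qquad
e=P_r(\chi u)\in H^{\sigma+1/4}[\Omega_r].
\end{equation}
The second identity in (\ref{weak}) shows that $h(\cdot,t)$ is harmonic and
that $\partial h/\partial n=0$ on $\Gamma\cap B(x_0,r)$.

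If $x_0\in\Omega$, part (b) of the lemma gives $\nabla(\chi u)\in L_2$ near
$x_0$, as was announced in the Introduction. Together with interior estimates
for $h$, it also gives $\nabla e\in H^\sigma[\Omega_{3r/4}]$. For
$x_0\in\Sigma$, the trace inequality
$\|e\|^2_{2,E_r}\leq c\|e\|_2\|e\|_{W^1_2}$ in $\Omega_{3r/4}$ then yields
\begin{equation}\label{trace}
e\in H^{\sigma+1/8}[E_r].
\end{equation}
For $x_0\in\Gamma$, (\ref{trace}) is contained in (\ref{split}).

\begin{pro}\label{onsurface}
We have $s=\infty$ on $\Sigma$. If $s=\infty$ in $\Omega$, then $s=\infty$ on
$\Gamma$.
\end{pro}

\textsl{Proof of Proposition \ref{onsurface}}. Let $x_0$ belong to $\Sigma$ or
to $\Gamma$, respectively, and suppose that $s(x_0)<\infty$. Put
$\sigma=s(x_0)-\theta/16$. Since $\theta$ does not depend on $r$, we may take
$r$ so small that $\sigma<s$ on $\overline\Omega_{2r}$. In both cases, the
assumptions give $\chi u\in H^{\sigma+1/8}[E_r]$. By (\ref{trace}), the same is
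true of $\nabla h$.

Apply (\ref{smallness}) to the Fourier transform of $h$, and use H\"older's
inequality in $\tau$. We obtain
$\nabla h\in H^{\sigma+\theta/8}[\Omega_{\kappa r}]$. By (\ref{split}),
$s(x_0)\geq\sigma+\theta/8>s(x_0)$, a contradiction. $\Box$

\begin{pro}\label{minimum}
Let $a\in\R^3$ and $K>0$. The function $s(x)-K|x-a|^{-1}$ has no finite local
minimum in $\Omega\setminus\{a\}$.
\end{pro}

\textsl{Proof of Proposition \ref{minimum}}. Suppose it has one at $x_0$. Put
$$\phi(x)=s(x_0)+K|x-a|^{-1}-K|x_0-a|^{-1}-\varepsilon|x-x_0|^2.$$
Then $s\geq\phi+\varepsilon|x-x_0|^2$ near $x_0$. The Hessian of $|x-a|^{-1}$
has the radial eigenvalue $2|x-a|^{-3}$ and the double tangential eigenvalue
$-|x-a|^{-3}$. So (\ref{convex}) holds if $\varepsilon>0$ is small.

Let $\sigma=s(x_0)-1/16$ and $\gamma=\varepsilon r^2/8$. Take $r$ so small that
(\ref{carleman}) holds and that, on $\overline\Omega_{2r}$,
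$$\sigma<s,\qquad\phi+\varepsilon|x-x_0|^2\leq s,\qquad
\phi+\gamma<\sigma+1/4.$$
On the shell $S=\{r/2\leq|x-x_0|\leq3r/4\}$, we have
$\phi+\gamma<\min(s,\sigma+1/4)$. So $S$ can be covered by finitely many balls
$B_j$, with $\overline{2B_j}\subset\Omega_r$, for which there are numbers
$\sigma_j$ satisfying
$$\phi+\gamma<\sigma_j<\min(s,\sigma+1/4)\quad\mbox{on }\overline{2B_j}.$$
By (\ref{split}), $\nabla h\in H^{\sigma_j}[2B_j]$. Since $h$ is harmonic,
$\nabla^2h\in H^{\sigma_j}[B_j]$. Thus the Fourier transform $\hat h$ satisfies
$$|\tau|^{\phi(x)+\gamma}\big(|\nabla\hat h|+|\nabla^2\hat h|\big)
\in L_2(S\times\{|\tau|>1\}).$$

Let $\zeta\in C^\infty_0(\Omega_{3r/4})$ equal one in $\Omega_{r/2}$. Apply
(\ref{carleman}) to $f=\zeta\nabla\hat h(\cdot,\tau)$ with $\mu=\ln|\tau|$, and
note that $\Delta f$ is supported in $S$. For large $\tau_0$, we get
$$|\tau|^{\phi(x)+\gamma}\nabla\hat h\in
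L_2(\Omega_{r/2}\times\{|\tau|>\tau_0\}).$$
Near $x_0$, the exponent exceeds $s(x_0)+\gamma/2$, and this number is less
than $\sigma+1/4$. So (\ref{split}) gives $s(x_0)\geq s(x_0)+\gamma/2$, a
contradiction. $\Box$

\medskip
Now we can finish the proof of Theorem \ref{local}. Take a small closed ball
$\overline B(a,\varrho)\subset\Omega$, with $a\notin\Sigma$, which $\Sigma$
cuts into two parts. Let $G$ be the open part that does not contain $a$. The
lower semicontinuous function
$$s(x)-K\big(|x-a|^{-1}-\varrho^{-1}\big)$$
is infinite on $\Sigma$ by Proposition \ref{onsurface}, and non-negative on the
sphere. By Proposition \ref{minimum}, it is non-negative in $G$. Letting
$K\to\infty$, we find that $s=\infty$ in $G$.

Next, suppose that $s=\infty$ near some point $a$ and that
$\overline B(a,\varrho)\subset\Omega$. The same argument in a spherical shell
shows that $s=\infty$ in $B(a,\varrho)$. Since $\Omega$ is connected,
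$s=\infty$ in $\Omega$. By Proposition \ref{onsurface}, $s=\infty$ on $\Gamma$
too.

As $t_0$ was arbitrary, all derivatives $\partial_t^ku$ are locally square
integrable in $(\Omega\cup\Gamma)\times I$. Since $u$ is locally bounded, the
Gagliardo-Nirenberg inequality in $t$ shows that they lie in $L_{m,loc}$ for
every finite $m$. Hence $u$ is a smooth function of $t$ with values in
$L_{m,loc}(\Omega\cup\Gamma)$. For each $t$, the field $v=\partial_t^ku$ is a
weak solution of the stationary problem
$$-\Delta v+\nabla q=-\partial_t^{k+1}u-\dv\partial_t^k(u\otimes u),\qquad
\dv v=0,\qquad v|_\Gamma=0.$$
By Lemma \ref{resolvent}(b), $v\in W^1_{2,loc}(\Omega\cup\Gamma)$ with zero
trace, and consequently $q\in L_{2,loc}(\Omega\cup\Gamma)$. The local interior
and boundary estimates for the stationary Stokes system
\cite[Chapter IV]{Galdi} now apply. By induction on $l$, they give
$\partial_t^ku\in W^l_{m,loc}(\Omega\cup\Gamma)$ for all $k$, $l$ and $m$,
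locally uniformly in $t$. So $u$ is smooth, and by the equations so is
$\nabla p$. $\Box$

\section{Appendix}

\textbf{\textsl{Proof of Lemma \ref{endpoint}}}. Cut off
$\partial_y\omega(0,t)$ near $t=A$, and let $\omega^0$ be the bounded solution
of $(\partial_t-\partial_y^2+1)\omega^0=0$ with this Neumann datum. By the
Schauder estimates, $\omega^0\in\CC^{5/2}$. Subtracting it from $\omega$
changes only $a_3$. So we may assume that $\partial_y\omega(0,t)=0$.

Fix $t_0>A+2\delta$ and let $t_1=t_0-\delta$, with $\delta=1$ if $A=-\infty$.
The function
$$Y(y,t)=\int\limits_{t_1}^tW(y,s)ds+\int\limits_0^y(y-z)W(z,t_1)dz$$
satisfies $\partial_tY=\partial_y^2Y=W$. Put
$$Z_0=\frac12(Y-y\partial_yY),\quad Z_1=-\frac14y^2W-\frac12Z_0,\quad
Z_2=-\frac16y^3\partial_yW-Z_1.$$
A direct calculation shows that $\partial_yZ_0=-yW/2$ and
$$(\partial_t-\partial_y^2)Z_j=y^j\partial_y^jW.$$
By (\ref{West}), $\partial_yZ_j(0,t)=0$ and $|\partial_y^2Z_j|\leq cM$.

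The even extension of $U=\omega-\sum_{j\leq2}a_j(0,t_0)Z_j$ solves the heat
equation on the line. Its right-hand side is the even extension of
$$f=\sum_{j=0}^2\big(a_j-a_j(0,t_0)\big)y^j\partial_y^jW+a_3.$$
We have $|a_j(y,t)-a_j(0,t_0)|\leq c(y^{1/2}+|t-t_0|^{1/4})$. Also, the
increment of $y^j\partial_y^jW$ between $y$ and $z>y$ is at most
$c\min(1,(z-y)/y)$. Hence, for all real $y$ and $z$,
$$|f(y,t)-f(z,t)|\leq c\big(|y-z|^{1/2}+|t-t_0|^{1/4}\big).$$
The second derivative of the heat kernel has integral zero. Therefore
$$\|\partial_y^2e^{s\partial_y^2}f(\cdot,t_0-s)\|_\infty\leq cs^{-3/4}.$$
Moreover, $\partial_y^2e^{\delta\partial_y^2}U(\cdot,t_1)$ is bounded, since
$\omega$ and $\partial_y^2Z_j$ are. Duhamel's formula on $]t_1,t_0[$ now bounds
$\partial_y^2U(\cdot,t_0)$, and thus $\partial_y^2\omega(\cdot,t_0)$, uniformly
in $t_0$. The bound for $\partial_t\omega$ follows from (\ref{omega}). $\Box$

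\medskip
\textbf{\textsl{Proof of Lemma \ref{resolvent}}}. Choose a smooth domain $D$
with $\Omega_{3r/2}\subset D\subset\Omega_{2r}$. Choose
$\zeta\in C^\infty_0(B(x_0,3r/2))$ equal to one in $B(x_0,r)$ and such that
$\partial\zeta/\partial n=0$ on $\Gamma$. For example, take $\zeta$ radial in
normal coordinates. Norms below are taken over $D$, and $\|\cdot\|_*$ is the
norm in the dual of $W^1_2(D)$.

We use the Bogovskii operator $\mathcal B$, a right inverse of the divergence
on functions with mean zero. It preserves $C^\infty_0(D)$, is bounded from
$\mathring W^1_2$ to $\mathring W^2_2$, and satisfies
$\|\mathcal Bf\|_2\leq c\|f\|_*$, see \cite{GHH}.

Let $\psi$ be smooth in $\overline D$ and supported in $B(x_0,r)$. Solve
$$i\tau\Phi-\Delta\Phi+\nabla\pi=\psi,\quad\dv\Phi=0\quad\mbox{in }D,\qquad
\Phi|_{\partial D}=0,\qquad\int\limits_D\pi\,dx=0.$$
Put $\beta=\mathcal B(\nabla\zeta\cdot\Phi)$ and $\varphi=\zeta\Phi-\beta$.

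The field $\varphi$ is a limit in $W^2_2$ of admissible test fields. Indeed,
integration along the normals gives a smooth $\beta_0\in\mathring W^2_2(D)$,
supported in $B(x_0,3r/2)$, with $\dv\beta_0=\nabla\zeta\cdot\Phi$ near
$\partial D$. Approximate $\beta-\beta_0$ by fields
$\beta_n\in C_0^\infty(D)$, and correct the divergence of
$\zeta\Phi-\beta_0-\beta_n$ with $\mathcal B$.

We have
\begin{align*}
(i\tau-\Delta)\varphi={}&\psi-\nabla(\zeta\pi)+\pi\nabla\zeta
-2\nabla\zeta\cdot\nabla\Phi\\
&-\Phi\Delta\zeta+\Delta\beta-i\tau\beta.
\end{align*}
The field $v$ is orthogonal to $\nabla(\zeta\pi)$, and
$\|\beta\|_{W^2_2}\leq c\|\Phi\|_{W^1_2}$. So testing with $\varphi$ gives
\begin{equation}\label{dual}
\Big|\int v\cdot\psi\,dx\Big|\leq
cN\big(\|\Phi\|_{W^1_2}+\|\pi\|_2+|\tau|\,\|\beta\|_2\big).
\end{equation}

To prove (a), let $\psi\in C^\infty_0(\Omega_r)$ be divergence free, with
$\|\psi\|_2=1$. Put $\lambda=1+|\tau|$. The energy identity and the stationary
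estimates give
$$\lambda\|\Phi\|_2+\lambda^{1/2}\|\Phi\|_{W^1_2}+\|\Phi\|_{W^2_2}\leq c.$$
By the trace inequality,
$$\|\Delta\Phi\|_*\leq c\big(\|\nabla\Phi\|_2+\|\nabla\Phi\|_{2,\partial D}\big)
\leq c\lambda^{-1/4}.$$
The pressure decays at the same rate, compare \cite{NS}. Indeed, if
$\Delta\Psi=\overline\pi$ in $D$ and $\partial\Psi/\partial n=0$ on
$\partial D$, then
$$\|\pi\|_2^2=-\int\limits_D\nabla\pi\cdot\nabla\Psi\,dx
=-\int\limits_D\Delta\Phi\cdot\nabla\Psi\,dx\leq c\lambda^{-1/4}\|\pi\|_2.$$
Finally, $\nabla\zeta\cdot\psi=0$, and $\partial\zeta/\partial n=0$ on
$\partial D$. Hence
$$|\tau|\,\|\beta\|_2\leq c\|\nabla\zeta\cdot(\Delta\Phi-\nabla\pi)\|_*
\leq c\big(\|\Delta\Phi\|_*+\|\pi\|_2\big)\leq c\lambda^{-1/4}.$$
Now (a) follows from (\ref{dual}).

For $\tau=0$, part (b) is a form of an estimate of Kang \cite{Kang04}. Take
$\psi=\dv H$ with $H\in C^\infty_0(B(x_0,r))$. Then
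$\|\Phi\|_{W^1_2}+\|\pi\|_2\leq c\|H\|_2$. By (\ref{dual}), the extension of
$v$ by zero belongs to $W^1_2(B(x_0,r))$, with norm at most $cN$.

If $x_0\in\Omega$ and $\tau$ is arbitrary, let
$\zeta_1\in C^\infty_0(\Omega_{2r})$ equal one in $\Omega_{3r/2}$. The equation
for ${\rm curl}\,v$ shows that $(i\tau+1-\Delta)(\zeta_1{\rm curl}\,v)$ has
norm at most $cN$ in $W^{-2}_2(\R^3)$. Therefore
$\|\zeta_1{\rm curl}\,v\|_{2,\R^3}\leq cN$, uniformly in $\tau$. Since
$\dv v=0$, this proves (b). $\Box$

\end{document}
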